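\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{tm}{Theorem}
\newtheorem{pr}{Proposition}
\newtheorem{lm}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\com}{\mathbb C}
\newcommand{\Mb}{\overline M}
\newcommand{\oh}{\mathcal O}
\newcommand{\U}{\mathcal U}
\newcommand{\D}{\mathsf D}
\newcommand{\one}{\mathbf 1}
\newcommand{\FZ}{\mathrm{FZ}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title[Tautological relations up to codimension $g/2$]{Tautological Relations on $\Mb_g$ Modulo the Boundary, up to Codimension $g/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Summary}

Let $g\geq 2$. The ground field is $\com$, and Chow rings have $\Q$-coefficients. The tautological ring $R^*(M_g)$ is a quotient of $\Q[\kappa]=\Q[\kappa_1,\kappa_2,\ldots]$. The Faber--Zagier relations are defined by the series
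$$\mathsf A(w)=\sum_{k\ge0}\frac{(6k)!}{(3k)!(2k)!}w^k,\qquad
\mathsf B(w)=\sum_{k\ge0}\frac{(6k)!}{(3k)!(2k)!}\,\frac{6k+1}{6k-1}w^k,$$
$$\Psi=(1+q_3w+q_6w^2+\cdots)\,\mathsf A(w)+(q_1+q_4w+q_7w^2+\cdots)\,\mathsf B(w).$$
Write $\log\Psi=\sum_{k\geq0}\gamma_k(q)w^k$ and set $\kappa_0=2g-2$. For a partition $\nu$ with no part congruent to $2$ modulo $3$, let $\FZ_{d,\nu}$ be the coefficient of $w^dq^\nu$ in $\exp(-\sum_{k\ge0}\gamma_k\kappa_kw^k)$. Let $\FZ^d_g\subset\Q[\kappa]_d$ be the span of those $\FZ_{d,\nu}$ for which
$$g-1-3d+|\nu|\quad\text{is negative and even.}$$
Pandharipande and Pixton proved that $\FZ_g^d$ vanishes on $M_g$, and conjectured that there are no other relations [PP].

A \emph{tautological boundary class} on $\Mb_g$ is a sum of push-forwards of tautological classes along the gluing maps. Let $R^d_\partial\subset R^d(\Mb_g)$ be the space of these classes. The main result decides which $\kappa$ polynomials of degree at most $g/2$ can be completed to a tautological relation on $\Mb_g$.

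\begin{tm}\label{main}
Let $2d\le g$ and $P\in\Q[\kappa]_d$. The following are equivalent.
\begin{enumerate}
\item[(i.)] $P\in \FZ^d_g$.
\item[(ii.)] $P+B=0$ in the Chow ring of $\Mb_g$ for some $B\in R^d_\partial$.
\item[(iii.)] $P+B$ pairs to zero with $R^{3g-3-d}(\Mb_g)$ for some $B\in R^d_\partial$.
\end{enumerate}
\end{tm}

The implication (i)$\Rightarrow$(ii) is known ([PP], [PPZ], [J1]), and (ii)$\Rightarrow$(iii) is trivial. The new implication (iii)$\Rightarrow$(i) follows at once from an existence statement.

\begin{tm}\label{dual}
Let $2d\le g$, and let $\varphi:\Q[\kappa]_d\to\Q$ be a linear form vanishing on $\FZ^d_g$. There is a class $Z\in R^{3g-3-d}(\Mb_g)$ satisfying
$$\int_{\Mb_g}Z\cdot(P+B)=\varphi(P)\qquad\text{for all } P\in\Q[\kappa]_d,\ B\in R^d_\partial .$$
\end{tm}

\begin{cor}\label{corr}
Let $2d\leq g$. Then
$$R^d(\Mb_g)/R^d_\partial\ \cong\ \Q[\kappa]_d/\FZ_g^d,$$
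and the same holds in cohomology. Every class of $R^d(\Mb_g)$ which is homologically trivial, or merely pairs to zero with all tautological classes, lies in $R^d_\partial$.
\end{cor}

Faber and Pandharipande conjectured that
\begin{equation}\label{exact}
0\to R^d_\partial\to R^d(\Mb_g)\to R^d(M_g)\to0
\end{equation}
is exact [FP]. By Corollary \ref{corr}, for $2d\le g$ the exactness of (\ref{exact}) is \emph{equivalent} to the completeness of the Faber--Zagier relations in $R^d(M_g)$.

The Chow ring of $M_{0,0}(\mathbf P^r,d)$ satisfies Poincar\'e duality, and this was offered in [P] as an analogue of Faber's Gorenstein conjecture for $R^*(M_g)$ [F]. For $g\le23$, the $\lambda_g\lambda_{g-1}$ pairing is perfect modulo the Faber--Zagier relations. In each of the genera $24$, $25$, $26$, exactly one class escapes that pairing, in degree $12$, $12$, $13$ respectively. By a computer search among multiples of $\lambda_g\lambda_{g-2}$, Pixton recently showed that the class in genus $25$ is non-zero, which disproves Faber's conjecture [Pi]. He reports that the search fails in degree $g/2$ for $g=24,26,28,30$. All these degrees are covered by Theorem \ref{main}. In particular, Corollary \ref{corr} holds in every degree for $g\le26$, and $R^*(M_{24})$ and $R^*(M_{26})$ can be Gorenstein only if (\ref{exact}) fails to be exact.

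Janda proved that generically semisimple cohomological field theories produce only Pixton's $3$-spin relations [J2]. Other relations on $\Mb_{g,n}$ are now known to exist ([CKPPPS], see also [O]). Theorem \ref{main} puts no condition on the origin of a relation: in codimension at most $g/2$, no tautological relation on $\Mb_g$ says anything new about $M_g$.

The conjecture of [PP] itself is not proven here. Degrees above $g/2$ are not treated. Moreover, the boundary restrictions of $Z$ are shown to annihilate only tautological classes. A relation on $M_g$ which requires a non-tautological boundary correction is therefore not excluded.

The classes $Z$ are built from the cycles $\lambda_g\mathrm{DR}_g(1,-1,0)$. These define commuting operators, which are the linearized flows of Buryak's double ramification hierarchy [B]. Sections \ref{test}--\ref{ring} place the operators in a ring with a derivation and reduce Theorem \ref{dual} to a problem about residues. Sections \ref{forms}--\ref{residue} solve that problem. Necklaces of these cycles were used earlier by Oberdieck and Pixton [OP] and by Blot, Shadrin, and Singh [BSS]. The view of the Faber--Zagier relations as a cancellation of poles at an $A_2$ singularity comes from [PPZ] and [J2].

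\section{Semisimple Theories}\label{test}

For a series $A(z)=1+A_1z+\cdots$ with $\log A=\sum a_kz^k$, let
$$\kappa[A]=\exp\Big(-\sum_{k\geq1}a_k\kappa_k\Big).$$
On $\Mb_{g,n}$, this class equals $\sum_m\frac1{m!}\pi_*\big(T(\psi_{n+1})\cdots T(\psi_{n+m})\big)$, where $T=z(1-A)$ and $\pi$ forgets the last $m$ markings. Let $\varphi(A)$ denote the value of $\varphi$ on the degree $d$ part of $\kappa[A]$.

Let $V=\com^N$ with the standard basis $e_i$ and the standard bilinear form $\eta$. Choose $\theta_1,\ldots,\theta_N\in\com^*$ and a matrix series $M(z)$ with $M(0)=1$ and $M(z)M(-z)^t=1$. Set
$$\sigma_i=\theta_i^2,\qquad \one=\sum_i\theta_i^{-1}e_i,\qquad A^i(z)=\theta_i\,(M(z)\one)_i,$$
$$E(z,w)=\frac{1-M(z)M(w)^t}{z+w}.$$
Let $\Omega_{g,n}(v_1,\ldots,v_n)$ be the sum, over stable graphs with vertices labeled by $1,\ldots,N$ and with the usual automorphism factors, of the following decorated strata.
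\begin{enumerate}
\item[(i.)] A vertex of genus $h$, valence $m$, and label $i$ carries $\theta_i^{2h-2+m}\kappa[A^i]$.
\item[(ii.)] The $k^{th}$ leg, at a vertex labeled $i$, carries $(M(\psi_k)v_k)_i$.
\item[(iii.)] An edge between labels $i$ and $j$ carries $E_{ij}(\psi,\psi')$.
\end{enumerate}
This is Givental's construction, with $R$-matrix $M^{-1}$. By [PPZ, \S2], $\Omega$ is a cohomological field theory with unit $\one$: pull-back by a gluing map is contraction with $\eta$, and insertion of $\one$ is pull-back by a forgetful map. Such an $\Omega$ will be called a \emph{theory}.

Let $\mathsf S_g$ be the finite dimensional complex vector space with basis the decorated stable graphs for $\Mb_g$.

\begin{lm}\label{span}
The graph sums $\Omega_{g,0}$ of all theories span $\mathsf S_g$.
\end{lm}

\begin{proof}
Let $\chi$ be a linear form on $\mathsf S_g$ which annihilates them.

First, the series $A^i$ can be freed from $M$. Add an index $0$ and replace $M$ by $\exp(\theta_0X)(1\oplus M)$. Here $X_{i0}=f_i(z)$ and $X_{0i}=-f_i(-z)$ for arbitrary $f_i\in z\com[[z]]$, and the other entries of $X$ vanish. As $\theta_0\to0$, we have $A^i\to A^i+\theta_if_i$, $A^0\to1$, and $E\to 0\oplus E$. The weight of every vertex labeled $0$ tends to zero. So $\chi$ annihilates the graph sum for arbitrary $A^i$.

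Next, $E$ can be prescribed to first order. Let $E^0(z,w)=E^0(w,z)^t$ be any polynomial matrix, and let $G=(z+w)E^0$. The matrix $G(z,0)+G(0,w)-G(z,w)$ has the same symmetry and is divisible by $zw$. Hence it equals $f(z)f(w)^t$ for a rectangular polynomial matrix $f$ with $f(0)=0$. Let $r(z)=\frac12(G(0,-z)-G(z,0))$ and
$$M=\exp\begin{pmatrix}\epsilon^2r(z)&\epsilon f(z)\\-\epsilon f(-z)^t&0\end{pmatrix}.$$
Then $M(z)M(-z)^t=1$, and the upper left block of $E$ is $\epsilon^2E^0+O(\epsilon^3)$. Letting $\theta_k\to0$ for the added indices removes them from the graph sum.

Suppose $\chi\neq0$, and let $m$ be the least number of edges of a decorated graph on which $\chi$ is non-zero. Take the coefficient of $\epsilon^{2m}$. It shows that $\chi$ annihilates the sum over graphs with $m$ edges, formed with arbitrary $\theta_i$, $A^i$, $E^0$. Among the graphs with $m$ edges not annihilated by $\chi$, choose one with the most vertices, and label its vertices distinctly. This determines a monomial in the $\theta_i$ and the coefficients of $\log A^i$ and $E^0$. Every other graph contributing to that monomial has more vertices. This is a contradiction.
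\end{proof}

\section{Double Ramification Integrals}\label{dr}

Let $\D_g(a)=\lambda_g\mathrm{DR}_g(a)\in R^{2g}(\Mb_{g,n})$, where $\sum a_i=0$. Three known properties are needed, all in cohomology.
\begin{enumerate}
\item[(D1)] $\D_g(a)$ is a homogeneous polynomial of degree $2g$ in $a$. Adding a marking of weight $0$ is pull-back ([H], [B]).
\item[(D2)] $\D_g(a)$ restricts to zero on the divisor of irreducible curves. On a separating divisor, it restricts to the product of the classes $\D$ of the two sides, with balancing weights at the node [B].
\item[(D3)] Let $a_s\ne0$ and $a_l=0$. Then
$$a_s\psi_s\D_g(a)=\sum \varepsilon\, k\ \D_{g_1}(a_I,-k)\boxtimes \D_{g_2}(a_J,k),$$
where $\boxtimes$ denotes gluing. The sum runs over stable splittings with $k=\sum_{i\in I}a_i>0$. The sign $\varepsilon$ is $1$ if $s\in I$ and $l\in J$, is $-1$ if $s\in J$ and $l\in I$, and is $0$ otherwise. This is [BSSZ, Theorem 5] multiplied by $\lambda_g$.
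\end{enumerate}

A formal curve is attached to a pair $(\sigma,A)$. Let $\ell$ be a variable and let $(c)_k$ be the rising factorial. Set
\begin{equation}\label{curve}
y=\tfrac32\sigma\ell^2,\qquad b=\ell\sum_{k\geq0}\frac{A_ky^k}{(3/2)_k},\qquad K=b^2 .
\end{equation}
Let $I$ denote integration in $y$ from $0$, so $b=\sum A_kI^k\ell$. Define
$$\omega_j=I^jb/b^{2j+1}\ \in\ \Q[\sigma,A_1,A_2,\ldots][[K]].$$

\begin{lm}\label{rankone}
For $j\ge0$,
$$\sum_{g\geq0}(12\sigma K)^g\int_{\Mb_{g,3}}\D_g(1,-1,0)\,\psi_3^j\,\kappa[A]=\frac{I^j\ell}{b}.$$
\end{lm}

\begin{proof}
Call the left side $f_j$. Let $F_g(k_1,\ldots,k_n)$ be the integral of $\D_g(1,-1,0^n)$ against the powers $\psi^{k_i}$ at the markings of weight $0$. Then $f_j$ is the generating series of the numbers $F_g(j,S)$, where $S$ is a list of exponents $k\ge2$, each weighted by $-A_{k-1}$.

Apply (D3) to the weights $(c,-c-\epsilon,\epsilon,0,0^{|S|})$, with $s$ the third marking and $l$ the fourth. Multiply by $\psi_s^j\psi_l^k\psi^S$, integrate, and take the term linear in $\epsilon$. Consider first a splitting in which $s$ is the only marking of non-zero weight on its side. If that side has positive genus, the term is $O(\epsilon^3)$. If it has genus $0$, the term vanishes for dimension reasons. The other splittings come in pairs. The two members of a pair have the same factor on the side of $s$, while on the side of $l$ they have the factors $(c+\epsilon)^{2g_2+1}F_{g_2}$ and $-c^{2g_2+1}F_{g_2}$. Therefore
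\begin{equation}\label{rec}
F_g(j+1,k,S)=\sum_{\substack{g_1+g_2=g\\S_1\sqcup S_2=S}}(2g_2+1)\,F_{g_1}(j,S_1)\,F_{g_2}(k,S_2).
\end{equation}

Treat $b$ and the $A_j$ as independent variables. For $j\geq1$, equation (\ref{rec}) says that the derivation $\partial/\partial A_j+f_j\,b\,\partial/\partial b$ annihilates every $bf_k$. So a power series relation among the $bf_k$ which holds at $A=1$ holds identically. At $A=1$, use $F_0(0)=1$, $F_1(1)=\frac1{12}$, the dilaton equation, and (\ref{rec}) with $k=1$. They give $f_j=(\frac32\sigma K)^j/(3/2)_j$. Setting $\ell=bf_0$ and $y=\frac32\sigma\ell^2$, we obtain $bf_j=I^j\ell$ for all $A$.

For $j=0$, the left side of (\ref{rec}) is $(2g+1+|S|)F_g(k,S)$ by the dilaton equation. Together with the case $j\ge1$, this yields $\sum_{j\ge0}A_jf_j=1$. Hence $\ell$ is the variable of (\ref{curve}).
\end{proof}

\section{The Ring $\oh$}\label{ring}

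Fix a theory. For $v\in V$, define a self-adjoint operator $W(vz^j)$ on $V[[K]]$ by
$$\eta\big(W(vz^j)v_1,v_2\big)=\sum_{g\geq0}(12K)^g\int_{\Mb_{g,3}}\D_g(1,-1,0)\,\psi_3^j\,\Omega_{g,3}(v_1,v_2,v).$$
Let $f^i_j$ be the series of Lemma \ref{rankone} for the pair $(\sigma_i,A^i)$, and let
$$w_i(vz^j)=\sum_{k\geq0}\theta_i(M_kv)_i\,f^i_{j+k},\qquad\text{where } M=\sum M_kz^k.$$

\begin{lm}\label{diag}
There are mutually orthogonal self-adjoint projectors $P_1,\ldots,P_N$ on $V[[K]]$, reducing modulo $K$ to the coordinate projectors, such that
$$W(vz^j)=\sum_iw_i(vz^j)P_i .$$
\end{lm}

\begin{proof}
Glue $m\ge1$ classes $\D_{g_k}(1,-1,0)$ cyclically along the markings of weight $\pm1$, and sum over all $g_k$ with a fixed total. The resulting necklace class restricts to zero on every boundary divisor. To see this, note that the restriction has terms of two kinds. In the first kind, a node of the necklace is cut and receives the factor $-\psi-\psi'$. In the second, a factor acquires a new node, which is cut. By (D1) and (D2), the new node must separate the markings of weight $\pm1$. By (D3),
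$$\psi_1\D_g(1,-1,0)=\sum_{g_1\geq1}\D_{g_1}(1,-1)\boxtimes\D_{g-g_1}(1,-1,0).$$
So every term is a necklace with one extra $2$-pointed component, cut at one of the two nodes of that component. Each such term occurs once with each sign.

By the gluing axiom, $\Tr\prod_kW(v_kz^{j_k})$ is the generating series of the integrals of $\Omega(v_1,\ldots,v_m)\prod\psi_k^{j_k}$ over these necklace classes. Only the graphs without edges contribute. Their contribution is evaluated by splitting $\kappa[A^i]$ over the necklace:
\begin{equation}\label{trace}
\Tr\prod_kW(v_kz^{j_k})=\sum_i\prod_kw_i(v_kz^{j_k}).
\end{equation}

Choose $v$ with the numbers $\theta_iv_i$ distinct. Modulo $K$, $W(v)$ is diagonal with these entries. By (\ref{trace}), its eigenvalues are the $w_i(v)$. Its spectral projectors $P_i$ are polynomials in $W(v)$ over $\com[[K]]$. For $W'=W(v'z^j)$, equation (\ref{trace}) now gives $\Tr(P_iW')=w_i(v'z^j)$, and $\Tr(P_iW'P_kW')=0$ for $i\ne k$. In an orthonormal eigenbasis of $W(v)$, the last trace is the square of the $(i,k)$ entry of $W'$.
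\end{proof}

Consider the ring and the derivation
$$\U=\Q[\sigma^{\pm1},A_1,A_2,\ldots,\Delta_1,\Delta_2,\ldots][[K]],\qquad \xi=\Delta\frac{\partial}{\partial K},$$
where $\Delta=\sigma+\Delta_1K+\Delta_2K^2+\cdots$. A theory and an index $i$ determine a specialization $a\mapsto a^i\in\com[[K]]$ of $\U$ by
$$\sigma\mapsto\sigma_i,\qquad A\mapsto A^i,\qquad \Delta\mapsto1/\eta(P_i\one,\one).$$

Let $X$ be a series in $K$ of operators on $V$, given for every theory. Call $X$ \emph{tautological} if each coefficient of $\eta(Xv_1,v_2)$ is a finite sum
\begin{equation}\label{taut}
c\,\eta(v_1,v_2)+\sum_{h\geq1}\int_{\Mb_{h,2}}Z_h\cdot\Omega_{h,2}(v_1,v_2)
\end{equation}
with $c\in\Q$ and $Z_h\in R^*(\Mb_{h,2})$ independent of the theory. Let $\oh\subset\U$ be the set of $a$ for which $X_a=\sum_ia^iP_i$ is tautological.

\begin{pr}\label{closed}
$\oh$ is a subalgebra containing $K$ and all $\omega_j$. It is stable under $\xi$, and $\oh\cap K\U=K\oh$.
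\end{pr}

\begin{proof}
Contracting two tautological integrals with $\eta$, taking a trace, or inserting $\one$ pushes the classes forward along a gluing or forgetful map. So these operations again give tautological integrals, and $\oh$ is a subalgebra. Division by $K$ only renumbers the coefficients. Lemma \ref{rankone} gives $w_i(\one z^j)=(I^jb/b)^i=K^j\omega_j^i$. Hence $\omega_j\in\oh$ by Lemma \ref{diag}.

The matrix
$$G_{\alpha\beta}=\eta\big(W(e_\alpha)W(e_\beta)\one,\one\big)=\sum_iw_i(e_\alpha)w_i(e_\beta)/\Delta^i$$
is tautological and equals $1$ modulo $K$. Its inverse $G^{\alpha\beta}$ is a geometric series, so it is tautological too. The matrix $w_i(e_\alpha)$ is invertible, and therefore
$$\sum_{\alpha,\beta} G^{\alpha\beta}w_i(e_\alpha)w_k(e_\beta)=\delta_{ik}\Delta^i.$$
Since $\Tr(P_i\,\partial_KP_k)=0$, it follows that
$$X_{\xi a}=\sum_{\alpha,\beta}G^{\alpha\beta}\,W(e_\alpha)\,\Tr\big(W(e_\beta)\,\partial_KX_a\big).$$
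The right side is tautological when $X_a$ is.
\end{proof}

The next statement is proven in sections \ref{forms}--\ref{residue}. The proof uses only the properties of $\oh$ listed in Proposition \ref{closed}.

\begin{pr}\label{res}
Let $2d\le g$, and let $\varphi$ vanish on $\FZ^d_g$. There is an element $a\in\oh[1/K]$ with
$$\Res_{K=0}\frac{a\,dK}{\Delta}=\sigma^{g-1}\varphi(A).$$
\end{pr}

\begin{proof}[Proof of Theorem \ref{dual}, assuming Proposition \ref{res}]
For $a\in\oh$, we have $\eta(X_a\one,\one)=\sum_ia^i/\Delta^i$. By Proposition \ref{res}, the sum $\sum_i\sigma_i^{g-1}\varphi(A^i)$ thus equals an expression (\ref{taut}) with $v_1=v_2=\one$, for all theories at once. Multiplying all $\sigma_i$ by a scalar $\lambda$ fixes the $A^i$. It multiplies the genus $h$ term of (\ref{taut}) by $\lambda^{h-1}$ and the first term by $\lambda^{-1}$. So all terms but the one of genus $g$ may be dropped. Pushing forward to $\Mb_g$ gives a tautological class $Z$ with
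$$\int_{\Mb_g}Z\cdot\Omega_{g,0}=\sum_i\sigma_i^{g-1}\varphi(A^i).$$
Extend $\varphi$ to $\mathsf S_g$ by zero on graphs with edges and in degrees other than $d$. The right side is then $\varphi(\Omega_{g,0})$. By Lemma \ref{span}, integration against $Z$ equals $\varphi$ on all of $\mathsf S_g$. The part of $Z$ of codimension $3g-3-d$ is the required class.
\end{proof}

\section{Forms in Three Variables}\label{forms}

Give $\sigma$, $K$, $A_k$, $\Delta_k$ the weights $1$, $1$, $-2k$, $1-k$. Then $\xi$ preserves weights and $\omega_j$ has weight $j$. A bar denotes the value at $K=0$. Write $\omega=\omega_1$, so $\bar\omega=\sigma$. The elements
$$\Delta=\xi K,\qquad Y=\xi\Delta,\qquad t=(\omega-\Delta)/K$$
lie in $\oh$ and have weights $1$, $1$, $0$.

For rational $m>0$, let $L_m=K\xi+m\Delta$. Two properties are used repeatedly:
\begin{equation}\label{Lm}
L_m(Ka)=KL_{m+1}(a),\qquad\quad L_m(a)\in K\U\ \Longrightarrow\ a\in K\U.
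\end{equation}
The definition of $\omega_j$ gives
\begin{equation}\label{ode}
L_{j+3/2}(\omega_{j+1})=\omega_j\,\xi y,\qquad \xi y=\tfrac32\Delta^2+KY+\tfrac52K\Delta t+K^2\xi t .
\end{equation}
Take $j=1$ and use $\xi y=\frac32\Delta\omega+K\xi\omega$. Two applications of (\ref{Lm}) produce an element $v\in\oh$ of weight $0$ with
\begin{equation}\label{two}
\omega_2=\tfrac35\omega^2-\tfrac2{35}K\xi\omega+K^2v,\qquad
L_{9/2}(v)=\tfrac2{35}\xi^2\omega-\tfrac15t\,\xi\omega .
\end{equation}
Here $\xi\omega=Y+\Delta t+K\xi t$ and $\xi^2\omega=\xi Y+Yt+2\Delta\xi t+K\xi^2t$. So (\ref{two}) expresses $\xi Y$ as a linear combination of $K,\Delta,Y$, whose coefficients are polynomials in $t$, $v$, and their $\xi$-derivatives.

Let $C$ be the smallest $\xi$-stable subalgebra of $\oh$ which contains $t$ and $v$ and satisfies
\begin{equation}\label{closure}
a\in\oh,\ \ L_m(a)\in CK+C\Delta+CY\ \text{ for some }m>0\quad\Longrightarrow\quad a\in C.
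\end{equation}
All elements of $C$ have weight $0$. Let $\mathcal F_n\subset\oh$ be the set of homogeneous polynomials of degree $n$ in $K,\Delta,Y$ with coefficients in $C$. By the preceding paragraph, $\xi \mathcal F_n\subset\mathcal F_n$. Let $C_0=\bar C$ and $x=\bar Y/\sigma=\Delta_1$.

\begin{lm}\label{linear}
The following statements hold.
\begin{enumerate}
\item[(i.)] $C_0[x]$ is the whole weight $0$ part of $\U/K\U$. The kernel of $C_0[X]\to C_0[x]$ is generated by polynomials of degree at most $1$.
\item[(ii.)] For $n\geq0$, \ $C_0[x]\cap x^nC_0[1/x]=C_0+C_0x+\cdots+C_0x^n$.
\item[(iii.)] For $n\geq1$, \ $\mathcal F_n\cap K\U=K\mathcal F_{n-1}$.
\end{enumerate}
\end{lm}

\begin{proof}
(i) Write $\omega=\sum_k \omega^{[k]}K^k$. By (\ref{curve}), for $k\ge1$ the coefficient $\omega^{[k]}$ is a non-zero multiple of $\sigma^{k+1}A_k$ plus terms in the earlier $A_i$. So the weight $0$ part of $\U/K\U$ is the polynomial ring on $\sigma^{k-1}\Delta_k$ and $\sigma^{k-1}\omega^{[k]}$ for $k\geq1$. Up to non-zero constants and terms of lower index,
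$$\overline{\xi^{k-1}t}=\sigma^{k-1}(\omega^{[k]}-\Delta_k)\quad(k\geq1),\qquad
\overline{\xi^{k-2}v}=\sigma^{k-1}\omega^{[k]}\quad(k\geq2).$$
Hence $x$, the $\overline{\xi^kt}$, and the $\overline{\xi^kv}$ freely generate this ring.

Any finite subset of $C$ lies in the differential algebra generated by $t,v,a_1,\ldots,a_r$, where each $L_{m_i}(a_i)$ is linear in $K,\Delta,Y$ over the differential algebra generated by the earlier elements. Apply $\xi^k$ to this equation, set $K=0$, and divide by $\sigma$. The result expresses $(k+m_i)\overline{\xi^ka_i}$ through lower derivatives of $a_i$ and derivatives of earlier elements, with degree at most $1$ in $x$. These triangular equations eliminate all $\overline{\xi^ka_i}$ and leave only free generators. So they generate all relations.

(ii) This is the standard consequence of a linear kernel. Suppose $f(x)=x^nf'(1/x)$ with $f,f'\in C_0[X]$. By (i),
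$$f(X)-X^nf'(1/X)=\sum_{k\in\mathbb Z}X^k(a_k+b_kX),\qquad a_k+b_kx=0.$$
The polynomial $f(X)-\sum_{k\geq0}X^k(a_k+b_kX)$ has degree at most $n$, and its value at $x$ is $f(x)$.

(iii) If $Ka\in\mathcal F_1$, then $a\in\oh$ and $L_1(a)=\xi(Ka)\in\mathcal F_1$, so $a\in C$. This is the case $n=1$. In general, it suffices to treat $F=\sum_{k=0}^nc_k\Delta^{n-k}Y^k\in K\U$ with $c_k\in C$. By (i),
$$\sum_k\bar c_kX^k=\sum_{k=0}^m X^k(a_k+b_kX),\qquad a_k+b_kx=0 .$$
If $m\geq n$, then $b_m=0$ and so $a_m=0$. We may therefore take $m=n-1$. Lift each $b_k$ to $b'_k\in C$, with $b'_{n-1}=c_n$ and $b'_{-1}=0$. Then
$$F=\sum_{k=0}^{n-1}\Delta^{n-1-k}Y^k\big((c_k-b'_{k-1})\Delta+b'_kY\big).$$
Each bracket vanishes at $K=0$, so it lies in $KC$.
\end{proof}

\section{Moments of a Cubic}\label{cubic}

From now on $\bar Y$ is also written $Y$. Let $\Lambda_0=C_0[\sigma,Y^{\pm1}]$ and $u=\sigma/Y$, and let $\Lambda$ be the $u$-adic completion of $\Lambda_0$. The element $u$ is not a zero-divisor in $\Lambda$.

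Expand the elements of $\U$ in the coordinate $s=\int_0dK/\Delta$, so that $\xi=d/ds$. Since $\xi\mathcal F_n\subset\mathcal F_n$, the elements of $\mathcal F_n$ expand in $\Lambda_0[[s]]$. Give $u$ and $s$ order $1$. By (\ref{ode}), modulo terms of order at least $3$,
\begin{equation}\label{lead}
K=\tfrac12Y\big((s+u)^2-u^2\big),\qquad \frac{dy}{ds}=2Y^2\big((s+u)^2-\tfrac14u^2\big).
\end{equation}
There are a coordinate $p$ on $\Lambda[[s]]$ and elements $\tau,y_0\in u\Lambda$ such that
$$y=y_0+\tfrac23Y^2h,\qquad h=p^3-3\tau p.$$
Indeed, $p$ is found modulo $u$ by taking a cube root, and an error divisible by $u^n$ is absorbed modulo $u^{n+1}$ by changing $y_0$, $\tau$, and $p$. By (\ref{lead}), $p=s+u$ to first order, and $\tau\equiv u^2/4$ modulo $u^3$. Weierstrass preparation then gives $K=\frac12YB^2$, where
$$B=a(p)\sqrt{p^2-4\tau+\mu_0+\mu_1p},\qquad \mu_0\in u^3\Lambda,\quad\mu_1\in u^2\Lambda,$$
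and $a\in\Lambda[[p]]$ is congruent to $1$ modulo $(u,p)$. Write uniquely
$$a=\alpha(h)+\beta(h)\,p+\gamma(h)(p^2-\tau),\qquad \alpha,\beta,\gamma\in\Lambda[[h]].$$

The square root is taken in the ring $\varprojlim(\Lambda/u^n)((p))$, with value $p$ modulo $u$. Let $\oint$ denote the residue of a differential over this ring. It takes values in $\Lambda$. A series $\sum c_mp^m$ has order at least $n$ if $c_m\in u^{n-m}\Lambda$ for all $m\le n$.

\begin{lm}\label{moment}
Let $j\ge2$. If $\oint y^kB\,dy=0$ for $0\le k<j$, then $\oint y^jB\,dy\in u^{6j}\Lambda$. If all these moments vanish, then $\mu_0=\mu_1=0$ and $\gamma=0$.
\end{lm}

\begin{proof}
We may replace $y$ by $h$. Substitute $p=\zeta+\tau/\zeta$ and let $S_m=\zeta^m-\tau^m\zeta^{-m}$. Then
$$S_1=\sqrt{p^2-4\tau},\qquad S_2=pS_1,\qquad S_3=(p^2-\tau)S_1,$$
$$h=\zeta^3+\tau^3\zeta^{-3},\qquad dh=3S_3\,d\zeta/\zeta,\qquad S_3^2=h^2-4\tau^3.$$
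Consider the following statement, which holds for $n=1$:
\begin{equation}\label{Hn}
\mu_0\in u^{n+2}\Lambda,\qquad \mu_1\in u^{n+1}\Lambda,\qquad \gamma(u^3H)\in u^{n-2}\Lambda[[H]].
\end{equation}
Assume (\ref{Hn}). Modulo terms of order at least $n+2$,
$$B=\alpha S_1+\beta S_2+\gamma S_3+\frac{\mu_0+\mu_1p}{2S_1}.$$
Only exponents of $\zeta$ divisible by $3$ contribute to the moments. The corresponding parts of $S_1$, $S_2$, $p^2-\tau$, and $p(p^2-\tau)$ are $0$, $0$, $\tau$, and $h$. Hence
\begin{equation}\label{mom}
\oint h^kB\,dh\equiv3\oint h^k\,\Pi(h)\frac{d\zeta}\zeta\pmod{u^{3k+n+5}},
\end{equation}
$$\Pi(h)=\gamma(h)(h^2-4\tau^3)+\tfrac12(\tau\mu_0+\mu_1h).$$
By (\ref{Hn}), $\Pi(u^3H)$ is divisible by $u^{n+4}$. The quotient reduces modulo $u$ to a polynomial $\Pi_0\in(\Lambda/u)[H]$ of degree at most $(n+4)/3$. So the $k^{th}$ moment is congruent to $3u^{3k+n+4}\langle H^k\Pi_0\rangle$, where $\langle\ \rangle$ is the constant term after substituting $H=(\zeta+\zeta^{-1})/8$. The form $\langle ff'\rangle$ is positive definite on $\Q[H]$.

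Suppose the first $j$ moments vanish and $n+4<3j$. Then $\Pi_0$ has degree less than $j$, so $\Pi_0=0$. Division with remainder by $H^2-\frac1{16}$ now gives (\ref{Hn}) for $n+1$. By induction, (\ref{Hn}) holds for $n=3j-4$. Both assertions follow, the first by (\ref{mom}) with $k=j$.
\end{proof}

\begin{pr}\label{allforms}
$\omega_j\in\mathcal F_j$ for all $j$, and $B=\alpha(h)S_1+\beta(h)S_2$.
\end{pr}

\begin{proof}
The cases $j\le2$ follow from (\ref{two}). Let $j\geq2$, and assume $\omega_i\in\mathcal F_i$ for $i\le j$. Up to units of $\Lambda$, equation (\ref{ode}) reads
$$d(B^{2i+1}\omega_i)=B^{2i-1}\omega_{i-1}\,dy.$$
Integration by parts shows that $\oint y^kB\,dy=0$ for $k<j$, and that $\oint B^{2j+1}\omega_j\,dy$ is a unit multiple of $\oint y^jB\,dy$. By Lemma \ref{moment},
\begin{equation}\label{small}
\oint B^{2j+1}\omega_j\,dy\in u^{6j}\Lambda .
\end{equation}

Suppose that, for some $0\le i\le j+1$,
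\begin{equation}\label{step}
\omega_{j+1}=F+K^ia,\qquad F\in\mathcal F_{j+1},\qquad r=L_{j+i+3/2}(a)\in\mathcal F_{j+2-i}.
\end{equation}
By (\ref{ode}), this holds for $i=0$ with $F=0$. Let $i\le j$ and $n=j+2-i\ge2$. The identity $K^ir=\omega_j\xi y-L_{j+3/2}(F)$ shows that $B^{2j+2i+1}r\,ds$ is a unit multiple of $B^{2j+1}\omega_jdy$ modulo an exact differential. On the other hand, the terms of lowest order give
$$\oint B^{2m+1}r\,ds\equiv\binom{m+\frac12}{m+1}(-u^2)^{m+1}\,\bar r\pmod{u^{2m+3}}.$$
For $m=j+i$, we have $2m+2\le4j+2<6j$. So (\ref{small}) forces $\bar r\in u\Lambda_0$. Comparing weights,
$$\bar r/\sigma^n\in C_0[x]\cap x^{n-1}C_0[1/x].$$
By parts (ii) and (iii) of Lemma \ref{linear}, $r=\Delta r_1+Kr_2$ with $r_1,r_2\in\mathcal F_{n-1}$. Let $c=j+i+\frac32$. By (\ref{Lm}),
$$a=r_1/c+Ka',\qquad L_{c+1}(a')=r_2-\xi r_1/c.$$
This is (\ref{step}) for $i+1$.

At $i=j+1$, we have $a\in\oh$ and $r\in\mathcal F_1$, so $a\in C$ by (\ref{closure}). Thus $\omega_{j+1}\in\mathcal F_{j+1}$, and the induction is complete. Consequently all moments vanish, and Lemma \ref{moment} gives the formula for $B$.
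\end{proof}

\section{The Residue Argument}\label{residue}

The series $K(s)$ has two zeros in $u\Lambda$, namely $0$ and $s_1=-2u+\cdots$. By part (iii) of Lemma \ref{linear}, $\Lambda_0$ is the quotient of $(\bigoplus_n\mathcal F_n)[1/Y]$ by $K$. So evaluation at $s_1$ defines a homomorphism $\iota:\Lambda_0\to\Lambda$. It satisfies
\begin{equation}\label{iota}
\iota\equiv\mathrm{id}\pmod u,\qquad \iota(\sigma)\equiv-\sigma\pmod{u^2},
\end{equation}
and extends to $\Lambda_0[1/\sigma]\to\Lambda[1/\sigma]$. Applying $\iota$ to the coefficients of $F(s)$, for $F\in\mathcal F_n$, gives $F(s+s_1)$.

Let $n=g-2d\geq0$ and $\Phi=\sigma^{g-1}\varphi(A)$. Since $\Phi$ has weight $n-1$, it lies in $\sigma^{n-1}C_0[x]$. The Faber--Zagier relations enter in the next Lemma.

\begin{lm}\label{airy}
If $\varphi$ vanishes on $\FZ_g^d$, then $\Phi+\iota\Phi\in\Lambda$.
\end{lm}

\begin{proof}
By (\ref{curve}), the pair $(\sigma,A)$ is read from the expansion of $b=\sqrt K$ in powers of $y$ at $s=0$. The pair $(\iota\sigma,\iota A)$ is read in the same way from the expansion in $y-y(s_1)$ at $s=s_1$. The two zeros of $K$ are the points $p=2\varepsilon$, for the two square roots $\varepsilon=\pm u/2+\cdots$ of $\tau$. Let $h_0=2\varepsilon^3$ be the value of $h$ there.

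Let $J$ be integration in $h$ from either zero. For $m$ prime to $3$,
$$JS_m=\frac{3}{m+3}S_{m+3}-\frac{3\tau^3}{m-3}S_{m-3},\qquad hS_m=S_{m+3}+\tau^3S_{m-3},$$
where $\tau^3S_{-1}=-\tau^2S_1$ and $\tau^3S_{-2}=-\tau S_2$. These formulas are homogeneous and triangular. So Proposition \ref{allforms} gives a $(u,p)$-adically convergent expansion
$$B=\sum_{k\ge0}\big(\alpha_kJ^kS_1+\beta_kJ^kS_2\big),\qquad \alpha_k,\beta_k\in\Lambda.$$
The element $\alpha_0$ is a unit, and the coefficients are the same for both zeros.

Near a zero, put $\zeta=\varepsilon e^\vartheta$ and $X=\sinh(3\vartheta/2)$. Then $h-h_0=4\varepsilon^3X^2$, and the classical hypergeometric identity for $\sinh$ gives
$$S_m=2\varepsilon^m\sinh(m\vartheta)=\tfrac{4m}3\,\varepsilon^mX\ {}_2F_1\big(\tfrac12+\tfrac m3,\tfrac12-\tfrac m3;\tfrac32;-X^2\big).$$
Apply the transform $(h-h_0)^{k+1/2}\mapsto(3/2)_kz^k$, which turns $J$ into multiplication by $z$. Use
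$$\frac{(\frac16)_k(\frac56)_k}{k!}=\frac{(6k)!}{(3k)!(2k)!\,432^k},\qquad
(\tfrac76)_k(-\tfrac16)_k=\frac{1+6k}{1-6k}\,(\tfrac16)_k(\tfrac56)_k .$$
With $w=-z/(1728\,\varepsilon^3)$, the transform of $B$ is
$$\tfrac23\,\varepsilon^{-1/2}\Big(\mathsf A(w)\sum\alpha_kz^k-2\varepsilon\,\mathsf B(w)\sum\beta_kz^k\Big).$$
This is $\frac23\varepsilon^{-1/2}\alpha_0\Psi$, evaluated at $q_i=c_i\varepsilon^i$, for elements $c_i\in\Lambda$ which do not depend on the zero. Comparison with (\ref{curve}) gives
$$\sigma=c'\varepsilon\,\Psi(0)^{-2},\qquad A(z)=\Psi(c''z/\varepsilon^3)/\Psi(0),$$
for units $c',c''$ which also do not depend on the zero. The factor $\Psi(0)^{2-2g}$ in $\sigma^{g-1}$ is $\exp(-\gamma_0\kappa_0)$. Therefore
$$\Phi=(c')^{g-1}(c'')^d\sum_\nu c^\nu\,\varepsilon^{\,g-1-3d+|\nu|}\,\varphi(\FZ_{d,\nu}),$$
and $\iota\Phi$ is obtained by changing the sign of $\varepsilon$. In the sum $\Phi+\iota\Phi$, the odd powers of $\varepsilon$ cancel. The negative even powers vanish by hypothesis.
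\end{proof}

\begin{proof}[Proof of Proposition \ref{res}]
For $k\ge0$ and $F\in\mathcal F_{n+k}$, let
$$\rho_k(F)=\Res_{K=0}\frac{F\,dK}{K^{k+1}\Delta}=\Res_{s=0}\frac{F\,ds}{K^{k+1}}\ \in\ \sigma^{n-1}C_0[x].$$
It suffices to write $\Phi$ as a finite sum of such residues. The element $\rho_k(F)+\iota\rho_k(F)$ is the sum of the residues at both zeros of $K$. It equals $\oint F\,ds/K^{k+1}$ and so lies in $\Lambda$. Moreover, since $K=\sigma s+\frac12Ys^2+\cdots$, the element $\sigma^{2k+1}\rho_k(F)$ lies in $\Lambda_0$ and satisfies
\begin{equation}\label{pole}
\sigma^{2k+1}\rho_k(F)\equiv\binom{-k-1}{k}\Big(\frac Y2\Big)^k\bar F\pmod{\sigma}.
\end{equation}

Let $\Phi'$ be $\Phi$ minus a finite sum of residues $\rho_k(F)$. By Lemma \ref{airy}, $\Phi'+\iota\Phi'\in\Lambda$. Suppose $\sigma^m\Phi'\in\Lambda_0$ with $m\geq2$. By homogeneity,
$$\sigma^m\Phi'\equiv\bar c\,Y^{n-1+m}\pmod\sigma\qquad\text{for some }c\in C.$$
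If $m$ is even, (\ref{iota}) gives $\sigma^m(\Phi'+\iota\Phi')\equiv2\sigma^m\Phi'$ modulo $\sigma$. The left side is divisible by $\sigma$, so $\sigma^{m-1}\Phi'\in\Lambda_0$. If $m=2k+1$ is odd, then by (\ref{pole}) subtracting a rational multiple of $\rho_k(cY^{n+k})$ lowers $m$.

After finitely many steps, $\sigma\Phi'\in\Lambda_0$. Then
$$\sigma^{1-n}\Phi'\in C_0[x]\cap x^nC_0[1/x].$$
Since $n\ge0$, part (ii) of Lemma \ref{linear} gives $\sigma\Phi'=\bar F$ for some $F\in\mathcal F_n$. Hence $\Phi'=\rho_0(F)$.
\end{proof}

This establishes Theorem \ref{dual}, and with it Theorem \ref{main}. Every class in $R^d(\Mb_g)$ has the form $P+B$ with $B\in R^d_\partial$, so Corollary \ref{corr} follows.

\end{document}
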